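\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Hy{\mathbb{H}}
\def\sr{\mathrm{sr}}
\def\asr{\mathrm{asr}}
\def\spec#1{\mathrm{Spec}(#1)}

\begin{document}

\title{Orthogonal groups over rings of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a regular noetherian domain of stable rank one over which Witt cancellation fails at every positive Witt index, and over which neither $K_1$ nor the homology of the split orthogonal groups stabilizes. Thus the stability theorems for quadratic forms do not follow from Bass's stable range condition. We also show that a simply connected simple Chevalley group is generated by its root elements over all rings of stable rank one if and only if it has type $A$ or $C$.
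\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative ring, let $\Hy$ be the hyperbolic plane over $R$, and let $V,V'$ be quadratic spaces with $V\perp\Hy\simeq V'\perp\Hy$. Over a field, Witt's theorem gives $V\simeq V'$. Over a general ring one expects the same conclusion when the Witt index of $V$, that is the number of hyperbolic planes which can be split off from $V$, is large compared to some invariant of $R$. The problem is to find the right invariant.

For the analogous linear problem, this role is played by the stable rank $\sr(R)$ of Bass. A finite stable rank implies cancellation for projective modules with a large free summand, stability for $K_1$ (\cite{Bass}) and stability for the homology of $GL_n(R)$ (\cite{vdK2}). The corresponding theorems for orthogonal groups have been proved under stronger hypotheses, starting with the work of Vaserstein (\cite{Va1}). The best known of these hypotheses involves the absolute stable rank $\asr(R)\geq\sr(R)$, which goes back to Estes and Ohm (\cite{EO}). Magurn, van der Kallen and Vaserstein obtained the following result (\cite{MKV}).

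\begin{thm*}
Let $V,V'$ be quadratic spaces over $R$ such that $V\perp\Hy\simeq V'\perp\Hy$. If the Witt index of $V$ is at least $\asr(R)+2$, then $V\simeq V'$.
\end{thm*}

The same division appears for Chevalley groups. Stein proved surjective stability for $K_1$ under a bound on $\sr(R)$ in types $A$ and $C$, whereas the results for the other types use the absolute stable rank or related conditions (\cite{St}, \cite{Pl}). Later on, the $\Lambda$-stable rank was used for the $K_1$ of quadratic forms (\cite{BPT}) and the unitary stable rank for homology (\cite{MvdK}). All these results leave open the following question.

\begin{quest*}
Suppose only that $\sr(R)$ is finite. Does Witt cancellation hold for large Witt index? Do $K_1$ and the homology of the split orthogonal groups over $R$ stabilize?
\end{quest*}

The strongest results that we know in this direction are positive. Sinchuk showed that \emph{injective} stability for the $K_1$ of quadratic forms needs nothing more than Bass's condition (\cite{Si}). Vavilov, Smolensky and Sury showed that if $\sr(R)=1$, then the \emph{elementary} Chevalley groups of all types have the same unitriangular factorization as over a field (\cite{VSS}). We prove here that the answer to each part of the question is nevertheless negative, already in stable rank one (Theorems \ref{orthogonal} and \ref{chevalley} below).

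\begin{thm*}
Let $k$ be a field. There is a regular noetherian domain $R$ containing $k$, with $\sr(R)=1$, which has the following properties.
\begin{enumerate}[(1)]
\item For every $n\geq 1$, there is a quadratic space $Q$ with $Q\perp\Hy\simeq\Hy^{n}\perp\Hy$ which represents no unit. In particular $Q\not\simeq\Hy^n$.
\item For every $n\geq1$, the group $O_{2n+2}(R)$ is not generated by $O_{2n}(R)$ and the elementary matrices, and the map $H_1(O_{2n}(R),\Z)\to H_1(O_{2n+2}(R),\Z)$ is not surjective.
\item Let $G_\Phi$ be the simply connected Chevalley group of an irreducible root system $\Phi$. Then $G_\Phi(R)$ is generated by its root elements if and only if $\Phi$ has type $A$ or $C$.
\end{enumerate}
\end{thm*}

The absolute stable rank of this ring is infinite. A noetherian ring of dimension $d$ always satisfies $\asr(R)\leq d+1$, and we show that this bound is attained in stable rank one (Theorem \ref{sharp} below).

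\begin{thm*}
For every $d\geq1$, there is a regular noetherian domain of dimension $d$ with $\sr=1$ and $\asr=d+1$, over which Witt cancellation fails for $\Hy^d$.
\end{thm*}

Let us explain the method. To an isotropic unimodular vector $w$ of $\Hy^{n+1}$ we attach a class $\beta(w)$ in the Chow group $CH^n$, namely the class of the locus where $w$ lies in a fixed Lagrangian. If the orthogonal complement of $w$ represents a unit, then $2\beta(w)=0$. Moreover, $\beta$ induces a homomorphism from $O_{2n+2}$ to $CH^n/2$ which vanishes on $O_{2n}$. Both obstructions are nonzero on suitable smooth affine varieties. Testing cancellation by cohomology classes on a universal variety is a classical idea (\cite{Ra}). Our computations are algebraic versions of computations with Stiefel manifolds and reflections (\cite{Ja}), and $\beta$ is closely related to the description of Euler class groups by even-dimensional quadrics (\cite{AF}).

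The coordinate rings of these varieties have large stable rank, and the main point is to lower it without losing the obstructions. Given a unimodular pair $(a,b)$, one can adjoin a variable $t$ and invert $a+tb$. We observe that this operation changes no Chow group, because the cycles lying on the hypersurface $a+tb=0$ are generated by principal divisors. Repeating it, we reach stable rank one. Localizations of polynomial rings were used by Claborn to prescribe divisor class groups (\cite{Cl}), and Heinzer constructed domains of stable rank one whose maximal spectrum has arbitrary dimension (\cite{He}). To treat all values of $n$ in one noetherian ring, we borrow the device of Nagata's example of infinite dimension (\cite{Na}).

Sections \ref{ranks} and \ref{chow} contain the definitions and the facts on Chow groups that we need. The symbol $\beta$ is studied in Section \ref{symbol}, the rings are built in Section \ref{construction}, and the theorems are proved in Section \ref{examples}. There we also disprove surjective stability in stable rank one for all Levi subsystems of the exceptional root systems.

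\subsection*{Conventions}
Rings are commutative. The base field $k$ has arbitrary characteristic. We assume that it is infinite, which is harmless for the first main theorem since $k$ can be replaced by $k(t)$. Varieties are geometrically integral.


\section{Stable ranks}\label{ranks}

\subsection{The conditions}
One writes $\sr(R)\leq n$ if for every unimodular row $(a_0,\ldots,a_n)$ over $R$ there are $t_1,\ldots,t_n\in R$ such that $(a_1+t_1a_0,\ldots,a_n+t_na_0)$ is unimodular. One writes $\asr(R)\leq n$ if for every row $(a_0,\ldots,a_n)$, unimodular or not, there are $t_1,\ldots,t_n\in R$ such that each maximal ideal containing $a_1+t_1a_0,\ldots,a_n+t_na_0$ also contains $a_0$. Clearly $\sr(R)\leq\asr(R)$. If $R$ is noetherian of dimension $d$, then $\asr(R)\leq d+1$ (\cite{EO}, \cite{MKV}).

Following \cite{vdK1}, we say that $R$ is \emph{$r$-fold stable} if for any unimodular pairs $(a_1,b_1),\ldots,(a_r,b_r)$ there is a single $t\in R$ such that all the $a_i+tb_i$ are units. For $r=1$ this is the condition $\sr(R)=1$.

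\subsection{Quadratic spaces}\label{quadratic}
Let $n\geq1$. The space $\Hy^{n+1}$ is the module $R^{2n+2}$, with coordinates $(x,y)=(x_0,\ldots,x_n,y_0,\ldots,y_n)$ and quadratic form
$$q(x,y)=x_0y_0+\ldots+x_ny_n.$$
We write $\langle\ ,\ \rangle$ for the polar form of $q$ and $O_{2n+2}(R)$ for the isometry group of $q$. We identify $O_{2n}(R)$ with the subgroup acting trivially on the plane with coordinates $x_0,y_0$. The elementary subgroup $EO_{2n+2}(R)$ is generated by the root elements $x_\alpha(r)$, $r\in R$. If $q(u)$ is a unit, we have the reflection
$$\tau_u(w)=w-q(u)^{-1}\langle u,w\rangle u .$$

Let $w$ be a unimodular vector with $q(w)=0$, and choose $w'$ with $\langle w,w'\rangle=1$. Then $w$ and $w'-q(w')w$ span a hyperbolic plane. Its orthogonal complement is isometric to $Q(w):=w^\perp/Rw$, and therefore
\begin{equation}\label{split}
Q(w)\perp\Hy\simeq\Hy^{n}\perp\Hy .
\end{equation}

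\subsection{Chevalley groups}
Let $\Phi$ be a reduced root system and let $G_\Phi$ be the associated split simply connected group. We denote by $E_\Phi(R)\subset G_\Phi(R)$ the subgroup generated by the root elements, and by $K_1(\Phi,R)$ the pointed set $G_\Phi(R)/E_\Phi(R)$. A \emph{Levi subsystem} $\Delta\subset\Phi$ is a subsystem generated by a (possibly empty) set of simple roots. It gives an embedding $G_\Delta\subset G_\Phi$ and a stabilization map $K_1(\Delta,R)\to K_1(\Phi,R)$.


\section{Chow groups}\label{chow}

\subsection{The basics}
Our references are \cite{Fu} and \cite{EKM}. Chow groups are graded by codimension. We call a $k$-algebra $B$ \emph{essentially smooth} if it is a nonzero localization of the coordinate ring of a smooth affine variety $U$ over some field $F\supset k$. We write $CH^*(B)$ for the Chow groups of $\spec B$.

A cycle or a rational equivalence involves finitely many data. Hence $CH^*(B)$ is the direct limit of the groups $CH^*(U')$, where $U'$ runs over the principal open subsets of $U$ containing $\spec B$. For the same reason, Chow groups commute with directed unions of base fields. The usual properties thus extend to essentially smooth algebras. We shall use the localization sequence, the invariance of Chow groups under torsors for vector bundles, and the two facts below.

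First, if $V$ is a smooth $k$-variety, then any $f\in V(B)$ induces a homomorphism $f^*:CH^*(V)\to CH^*(B)$. If $Z\subset V$ is a smooth closed subvariety of codimension $n$, and if the scheme $f^{-1}(Z)$ is empty or regular of pure codimension $n$, then $f^*[Z]=[f^{-1}(Z)]$.

Second, if $f\in V(B[t])$, then $f(0)^*=f(1)^*$. In this situation we say that $f(0)$ and $f(1)$ are \emph{homotopic}. For instance, a product of root elements $x_{\alpha_i}(r_i)$ is homotopic to the identity, by means of the product of the $x_{\alpha_i}(tr_i)$.

\subsection{Some computations}
Let $n\geq1$ and let $P_n\subset\PP^{2n+1}$ be the smooth quadric $q=0$. We consider the following smooth rational varieties:
\begin{align*}
C_n&=\{w\in\A^{2n+2}-0\mid q(w)=0\},\\
X_n&=\{(w,w')\in\A^{2n+2}\times\A^{2n+2}\mid q(w)=0,\ \langle w,w'\rangle=1\},\\
Y_n&=\PP^{2n+1}-P_n .
\end{align*}
The varieties $X_n$ and $Y_n$ are affine, and $C_n(B)$ is the set of isotropic unimodular vectors of $\Hy^{n+1}$ over $B$. The projection $X_n\to C_n$ is a torsor for a vector bundle, so it induces an isomorphism on Chow groups.

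Let $\Lambda\subset C_n$ be the closed subscheme $x_0=\ldots=x_n=0$. It is isomorphic to $\A^{n+1}-0$, hence smooth of codimension $n$. Let $\sigma$ be the isometry which exchanges $x_0$ and $y_0$.

\begin{lem}\label{groups}
The following statements hold over any field.
\begin{enumerate}[(1)]
\item The group $CH^n(C_n)$ is infinite cyclic, generated by $[\Lambda]$, and $\sigma^*[\Lambda]=-[\Lambda]$.
\item The group $CH^n(Y_n)$ has order two. It is generated by the class of the subvariety $x_1=\ldots=x_n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the hyperplane class of $P_n$. Let $l$ and $l'$ be the classes of the linear subspace $x=0$ and of its image under $\sigma$. By \cite[\S 68]{EKM}, we have
$$CH^{n-1}(P_n)=\Z h^{n-1},\qquad CH^n(P_n)=\Z l\oplus\Z l',\qquad h^n=l+l'.$$
The variety $C_n$ is the complement of the zero section of $\mathcal O(-1)$ over $P_n$. Hence $CH^n(C_n)=(\Z l\oplus\Z l')/\Z(l+l')$, which proves (1).

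The push-forward $CH^{n-1}(P_n)\to CH^n(\PP^{2n+1})=\Z$ sends the generator $h^{n-1}$ to $2$. The localization sequence now gives (2).
\end{proof}

\begin{lem}\label{product}
Let $U$ be a smooth variety over a field $F\supset k$. Then every element of $CH^n(U\times_kC_n)$ can be written $\mathrm{pr}_U^*a+m[U\times_k\Lambda]$, with $a\in CH^n(U)$ and $m\in\Z$.
\end{lem}

\begin{proof}
The map $(x,y)\mapsto x$ makes $C_n-\Lambda$ a vector bundle over $\A^{n+1}-0$. Thus $CH^n(U)\to CH^n(U\times_k(C_n-\Lambda))$ is surjective. Since $U\times_k\Lambda$ is integral of codimension $n$, the localization sequence gives the result.
\end{proof}


\section{The symbol $\beta$}\label{symbol}

In this section $n\geq1$ is fixed and $B$ is an essentially smooth $k$-algebra. We denote by $e\in C_n(k)$ the vector with $x_0=1$ and all other coordinates zero.

\begin{defin}
For $w\in C_n(B)$ we set $\beta(w)=w^*[\Lambda]\in CH^n(B)$. For $g\in O_{2n+2}(B)$ we let $b(g)$ be the class of $\beta(ge)$ in $CH^n(B)/2$.
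\end{defin}

Homotopic vectors have the same symbol. Also $\beta(e)=0$, since $e\notin\Lambda$.

\begin{prop}\label{rule}
\begin{enumerate}[(1)]
\item For each $g\in O_{2n+2}(B)$ there is a sign $\epsilon$ such that $\beta(gw)=\beta(ge)+\epsilon\beta(w)$ for all $w\in C_n(B)$.
\item If $u\in B^{2n+2}$ and $q(u)$ is a unit, then $\beta(\tau_uw)=-\beta(w)$ for all $w\in C_n(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $B$ as a localization of $F[U]$, where $U$ is a smooth affine $F$-variety over which $g$ is defined. The action of $g$ is a morphism $\alpha:U\times_kC_n\to C_n$. By Lemma \ref{product}, there are $a\in CH^n(U)$ and $m\in\Z$ with
\begin{equation}\label{action}
\alpha^*[\Lambda]=\mathrm{pr}_U^*a+m[U\times_k\Lambda].
\end{equation}
We pull this back along the morphism $\spec B\to U\times_kC_n$ defined by $w$, and obtain $\beta(gw)=a|_B+m\beta(w)$. Taking $w=e$ shows that $a|_B=\beta(ge)$.

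Next we restrict (\ref{action}) to the generic point of $U$. The class $a$ vanishes there because $n\geq1$, so $g^*[\Lambda]=m[\Lambda]$ over the field $F(U)$. By Lemma \ref{groups}, $g^*$ is an automorphism of an infinite cyclic group generated by $[\Lambda]$. Hence $m=\pm1$, and (1) follows.

For (2), let $U\subset\A^{2n+2}_k$ be the open subset $q\neq0$, and let $\alpha(u,w)=\tau_u(w)$. We again have a relation (\ref{action}), and now $a=0$ because $CH^n(U)=0$. Let $u_0\in U(k)$ be the vector with $x_0=1$, $y_0=-1$ and all other coordinates zero. Then $\tau_{u_0}=\sigma$. Restricting (\ref{action}) to $\{u_0\}\times C_n$ and using Lemma \ref{groups}, we find $m=-1$. It remains to pull back (\ref{action}) along $(u,w):\spec B\to U\times C_n$.
\end{proof}

\begin{cor}\label{nounit}
Let $w\in C_n(B)$. If $Q(w)$ represents a unit, then $2\beta(w)=0$.
\end{cor}

\begin{proof}
There is a vector $u\in w^\perp$ such that $q(u)$ is a unit. Then $\tau_uw=w$, so $\beta(w)=-\beta(w)$.
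\end{proof}

\begin{cor}\label{hom}
The map $b:O_{2n+2}(B)\to CH^n(B)/2$ is a group homomorphism. It vanishes on $O_{2n}(B)$ and on $EO_{2n+2}(B)$.
\end{cor}

\begin{proof}
Proposition \ref{rule} with $w=g'e$ gives $b(gg')=b(g)+b(g')$. If $g\in O_{2n}(B)$, then $ge=e$. If $g$ is elementary, then $ge$ is homotopic to $e$.
\end{proof}

The reflection $\tau_u$ depends only on the line spanned by $u$. Letting $u=(x,y)$ be the homogeneous coordinates on $Y_n$, we therefore get an element $\rho\in O_{2n+2}(k[Y_n])$.

\begin{lem}\label{reflection}
The element $b(\rho)$ is the nonzero element of $CH^n(Y_n)/2\simeq\Z/2$.
\end{lem}

\begin{proof}
We have $\langle u,e\rangle=y_0$. The inverse image of $\Lambda$ under $\rho e:Y_n\to C_n$ is thus the subscheme defined by the functions
$$1-\frac{x_0y_0}{q},\quad \frac{x_1y_0}{q},\quad\ldots,\quad\frac{x_ny_0}{q}.$$
On this subscheme $y_0$ is invertible, so $x_1,\ldots,x_n$ vanish. Conversely, on the subscheme $x_1=\ldots=x_n=0$ we have $q=x_0y_0$, and all the above functions vanish. The two subschemes are therefore equal. The second one is smooth of codimension $n$, and we conclude by Lemma \ref{groups}.
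\end{proof}


\section{Lowering the stable rank}\label{construction}

\subsection{Inverting linear polynomials}
We call a polynomial \emph{primitive} if its coefficients generate the unit ideal.

\begin{lem}\label{key}
Let $B$ be a nonzero localization of the coordinate ring of a smooth affine variety over a field $F\supset k$. Let $T$ be a set of indeterminates, and let $\mathcal L\subset B[T]$ be a set of primitive polynomials of total degree at most one. Put
$$B'=(B\otimes_FF(T))[\mathcal L^{-1}].$$
Then $CH^*(B)\to CH^*(B')$ is an isomorphism.
\end{lem}

\begin{proof}
By a passage to the limit, we may assume that $T=\{t_1,\ldots,t_m\}$, that $\mathcal L$ is finite, and that $B=F[U]$ for a smooth affine $F$-variety $U$. The pull-back $CH^*(U)\to CH^*(U\times\A^m)$ is an isomorphism. By the localization sequence, $CH^*(U\times\A^m)\to CH^*(B')$ is surjective, and its kernel is generated by the cycles supported on closed subsets of the following two kinds:
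\begin{enumerate}[(a)]
\item the subsets $U\times D$, where $D\subsetneq\A^m$ is closed;
\item the hypersurfaces $H=\{\ell=0\}$, where $\ell\in\mathcal L$.
\end{enumerate}
We show that all these cycles are zero in $CH^*(U\times\A^m)$.

In case (a), choose a rational point $c\notin D$, which exists since $F$ is infinite. The restriction to $U\times\{c\}$ is an isomorphism on Chow groups, and it kills the cycles supported on $U\times D$.

In case (b), write $\ell=a_0+a_1t_1+\ldots+a_mt_m$. Let $U_0\subset U$ be the open subset where $a_1,\ldots,a_m$ do not all vanish. As $\ell$ is primitive, $a_0$ has no zero outside $U_0$. Hence $H$ lies over $U_0$, and $H\to U_0$ is a torsor for a vector bundle of rank $m-1$. It follows that $CH^*(H)$ is generated by the classes of the integral schemes $H\cap(Z\times\A^m)$, where $Z\subset U$ is an integral closed subscheme meeting $U_0$. Such a scheme is the divisor of the nonzero function $\ell$ on $Z\times\A^m$. Its class in $CH^*(U\times\A^m)$ is therefore zero.
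\end{proof}

\begin{rem}
The restriction on the degree is essential. If one inverts all primitive polynomials in $B[t]$, one obtains Nagata's ring $B(t)$, over which every finitely generated projective module is free.
\end{rem}

\subsection{The ring}

\begin{thm}\label{ring}
Let $(V_i)_{i\in I}$ be a nonempty family of smooth affine $k$-varieties. Suppose either that $I$ has one element or that all the $V_i$ are rational. Then there are a regular noetherian domain $R$ and essentially smooth $k$-algebras $B_i$, with $k[V_i]\subset R\subset B_i$ for all $i$, such that:
\begin{enumerate}[(1)]
\item the ring $R$ is $r$-fold stable for every $r$, and in particular $\sr(R)=1$;
\item the map $CH^*(V_i)\to CH^*(B_i)$ is an isomorphism for every $i$.
\end{enumerate}
If $I=\{i\}$, then $R=B_i$, and this ring is a localization of $k[V_i]\otimes_kK$ for a purely transcendental extension $K$ of $k$.
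\end{thm}

\begin{proof}
Let $A$ be the tensor product over $k$ of all the $k[V_j]$. It is a domain. We construct an increasing sequence of fields $L_s$, $s\geq0$, and for each $i$ increasing sequences of subrings
$$F_{i,s}\subset B_{i,s}\subset L_s,$$
where $F_{i,s}$ is a field and $B_{i,s}$ is a localization of $k[V_i]\otimes_kF_{i,s}$.

Let $L_0$ be the fraction field of $A$. Let $F_{i,0}$ be the fraction field of the tensor product of the $k[V_j]$ with $j\neq i$, and put $B_{i,0}=k[V_i]\otimes_kF_{i,0}$.

Suppose that step $s$ has been done. Call a row \emph{$s$-admissible} if, for every $i$, it has entries in $B_{i,s}$ and is unimodular over $B_{i,s}$. For each finite nonempty set $\Sigma$ of $s$-admissible rows of a common length $m+1\geq2$, we introduce new indeterminates $t_{\Sigma,1},\ldots,t_{\Sigma,m}$ and the polynomials
$$a_0+a_1t_{\Sigma,1}+\ldots+a_mt_{\Sigma,m},\qquad (a_0,\ldots,a_m)\in\Sigma .$$
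Let $T_s$ be the set of all these indeterminates and $\mathcal L_s$ the set of all these polynomials. We put
$$L_{s+1}=L_s(T_s),\quad F_{i,s+1}=F_{i,s}(T_s),\quad B_{i,s+1}=(B_{i,s}\otimes_{F_{i,s}}F_{i,s+1})[\mathcal L_s^{-1}].$$
Finally, inside the union of the fields $L_s$, we set
$$B_i=\bigcup_sB_{i,s},\qquad R=\bigcap_iB_i .$$

The ring $B_i$ is a localization of $k[V_i]\otimes_k\bigcup_sF_{i,s}$, so it is essentially smooth. This also proves the last assertion of the theorem. Our hypothesis implies that $F_{i,0}$ is purely transcendental over $k$. By Lemma \ref{key}, all the maps
$$CH^*(V_i)\to CH^*(B_{i,0})\to CH^*(B_{i,1})\to\cdots$$
are isomorphisms. Passing to the limit, we get (2).

Let $T=\bigcup_sT_s$. By construction each $B_i$ is a localization of $A[T]$. Thus $A[T]\subset R\subset B_i$, and $B_i$ is a localization of $R$. Observe moreover that an element of $L_s$ involves only finitely many of the factors $k[V_j]$. Consequently:
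\begin{equation}\label{almost}
\text{each element of $L_s$ lies in $F_{i,s}$ for all but finitely many $i$.}
\end{equation}

We now claim the following.

\smallskip
$(*)$ \emph{Let $\Sigma$ be a finite nonempty set of rows of length $m+1\geq 2$ over $R$, each of which is unimodular over every $B_i$. Then there are $t_1,\ldots,t_m\in R$ such that $a_0+\sum a_jt_j$ is a unit of $R$ for all $(a_0,\ldots,a_m)\in\Sigma$.}
\smallskip

Choose $s$ such that all the entries lie in $L_s$. By (\ref{almost}), for all but finitely many $i$ the rows of $\Sigma$ are nonzero rows over the field $F_{i,s}$, hence unimodular over $B_{i,s}$. We can enlarge $s$ to take care of the remaining indices, so that the rows become $s$-admissible. The elements $t_j=t_{\Sigma,j}$ lie in $R$. The elements $a_0+\sum a_jt_j$ are invertible in every $B_i$, and therefore in $R$. This proves $(*)$, and the case $m=1$ gives (1).

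It remains to prove that $R$ is noetherian and regular. Let $J$ be a nonzero ideal of $R$. By (\ref{almost}), a nonzero element of $J$ is invertible in all but finitely many $B_i$. Since each $B_i$ is noetherian, there is a finitely generated ideal $J_0\subset J$ with $J_0B_i=JB_i$ for all $i$.

If $JB_i=B_i$ for all $i$, then $(*)$ applied to a row of generators of $J_0$ shows that $J=R$. Hence every maximal ideal $\mathfrak m$ of $R$ satisfies $\mathfrak mB_i\neq B_i$ for some $i$. As $B_i$ is a localization of $R$, the ring $R_{\mathfrak m}$ is then a local ring of $B_i$. In particular it is regular. For an arbitrary nonzero ideal $J$, it also follows that $J_0R_{\mathfrak m}=JR_{\mathfrak m}$ for all $\mathfrak m$. Thus $J=J_0$ is finitely generated.
\end{proof}


\section{The counter-examples}\label{examples}

We apply Theorem \ref{ring} to the family consisting of the varieties $X_n$ and $Y_n$ for all $n\geq1$, together with the $k$-groups $G_\Phi$ for all irreducible root systems $\Phi$. These varieties are smooth, affine and rational. In the next two subsections, $R$ denotes the resulting ring. It is a regular noetherian domain of stable rank one which contains $k$.

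\subsection{Orthogonal groups}

\begin{thm}\label{orthogonal}
Let $n\geq1$.
\begin{enumerate}[(1)]
\item There is a quadratic space $Q$ over $R$ which represents no unit and satisfies $Q\perp\Hy\simeq\Hy^n\perp\Hy$.
\item There is a surjective homomorphism $O_{2n+2}(R)\to\Z/2$ which vanishes on $O_{2n}(R)$ and on $EO_{2n+2}(R)$.
\end{enumerate}
In particular, $O_{2n}(R)$ and $EO_{2n+2}(R)$ do not generate $O_{2n+2}(R)$, and the map $H_1(O_{2n}(R),\Z)\to H_1(O_{2n+2}(R),\Z)$ is not surjective.
\end{thm}

\begin{proof}
Consider first the inclusions $k[X_n]\subset R\subset B$ given by Theorem \ref{ring}. The projection $X_n\to C_n$ is an isotropic unimodular vector $w$ over $k[X_n]$, hence over $R$ and over $B$. The maps
$$CH^n(C_n)\to CH^n(X_n)\to CH^n(B)$$
are isomorphisms, so $\beta(w)$ has infinite order in $CH^n(B)$ by Lemma \ref{groups}. By Corollary \ref{nounit}, the space $Q(w)$ represents no unit over $B$. Then it represents no unit over $R$ either, and (1) follows from (\ref{split}).

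Consider next the inclusions $k[Y_n]\subset R\subset B'$ given by the same theorem. We have $CH^n(B')\simeq CH^n(Y_n)\simeq\Z/2$. By Corollary \ref{hom}, the composite
$$O_{2n+2}(R)\subset O_{2n+2}(B')\xrightarrow{\ b\ }CH^n(B')/2\simeq\Z/2$$
is a homomorphism which vanishes on both subgroups. It is nonzero on $\rho$ by Lemma \ref{reflection}.
\end{proof}

\begin{rem}
The special orthogonal groups behave in the same way. Indeed, the product of $\rho$ with the reflection exchanging $x_n$ and $y_n$ lies in $SO_{2n+2}(R)$, and $b$ is nonzero on it.
\end{rem}

\subsection{Chevalley groups}
For a prime $p$, let $d_p(\Phi)$ be the dimension of $CH^*(G_\Phi)/p$ over $\Z/p$. By a theorem of Grothendieck (\cite{Gr}), $CH^*(G_\Phi)$ is the quotient of the Chow ring of the flag variety by the ideal generated by the first Chern classes of characters. Thus $d_p(\Phi)$ is finite, independent of $k$, and multiplicative with respect to the irreducible components of $\Phi$. These rings were determined by Kac (\cite{Kac}; see also the table in \cite[\S 4]{PSZ}). For irreducible $\Phi$, one has $d_p(\Phi)=1$ if $p>5$, and the other values are as follows.
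$$
\begin{array}{c|cccccc}
\Phi & A_n,\ C_n & B_n,\ D_{n+1}\ (n\geq2) & G_2 & F_4,\ E_6 & E_7 & E_8\\ \hline
d_2 & 1 & 2^{\,n-1-\lfloor\log_2n\rfloor} & 2 & 2 & 8 & 128\\
d_3 & 1 & 1 & 1 & 3 & 3 & 9\\
d_5 & 1 & 1 & 1 & 1 & 1 & 5
\end{array}
$$

\begin{prop}\label{necessary}
Let $\Delta$ be a Levi subsystem of an irreducible root system $\Phi$. If $K_1(\Delta,R)\to K_1(\Phi,R)$ is surjective, then $d_p(\Phi)\leq d_p(\Delta)$ for every prime $p$.
\end{prop}

\begin{proof}
Consider the inclusions $k[G_\Phi]\subset R\subset B$ of Theorem \ref{ring}. The first one is a point $g\in G_\Phi(R)$, and $g^*:CH^*(G_\Phi)\to CH^*(B)$ is an isomorphism. By hypothesis $g=g'g''$ with $g'\in G_\Delta(R)$ and $g''\in E_\Phi(R)$. Then $g$ is homotopic to $g'$, so the isomorphism $g^*$ factors through $CH^*(G_\Delta)$. We conclude by reducing modulo $p$.
\end{proof}

\begin{thm}\label{chevalley}
Let $\Phi$ be an irreducible root system.
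\begin{enumerate}[(1)]
\item We have $G_\Phi(R)=E_\Phi(R)$ if and only if $\Phi$ has type $A$ or $C$. Here $B_2=C_2$ and $D_3=A_3$.
\item If $\Phi$ is exceptional, then $K_1(\Delta,R)\to K_1(\Phi,R)$ is not surjective for any proper Levi subsystem $\Delta$.
\item If $n\geq3$ is not a power of $2$, then neither $K_1(B_{n-1},R)\to K_1(B_n,R)$ nor $K_1(D_n,R)\to K_1(D_{n+1},R)$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
In types $A$ and $C$, the equality in (1) holds over every ring of stable rank one (\cite{Bass}, \cite{St}). In all other types $d_2(\Phi)>1$, and we apply Proposition \ref{necessary} with $\Delta=\emptyset$.

For (2), it suffices to find $p$ with $d_p(\Delta)<d_p(\Phi)$. We have $d_2(\Delta)=1$ if $\Phi=G_2$, we have $d_3(\Delta)=1$ if $\Phi=F_4$ or $E_6$, and we have $d_5(\Delta)=1$ if $\Phi=E_8$. If $\Phi=E_7$, then at most one component of $\Delta$ is not of type $A$. This component is $D_4$, $D_5$, $D_6$ or $E_6$, so $d_2(\Delta)\leq4<8$.

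For (3), the hypothesis gives $\lfloor\log_2n\rfloor=\lfloor\log_2(n-1)\rfloor$. Hence $d_2$ doubles from the smaller system to the larger one.
\end{proof}

\subsection{The absolute stable rank}
Theorem \ref{orthogonal} and the cancellation theorem of \cite{MKV} recalled in the introduction show that the ring above has infinite absolute stable rank. We now treat rings of finite dimension.

\begin{thm}\label{sharp}
Let $d\geq1$. There is an essentially smooth $\C$-algebra $S$ of dimension $d$ with $\sr(S)=1$ and $\asr(S)=d+1$. Moreover, there is a quadratic space $Q$ over $S$ which represents no unit and satisfies $Q\perp\Hy\simeq\Hy^d\perp\Hy$.
\end{thm}

\begin{proof}
Let $V$ be a nonempty affine open subset of a complex abelian variety of dimension $d$. By the theorem of Mumford and Roitman, if a smooth projective complex variety of dimension $d$ carries a nonzero holomorphic $d$-form, then its group $CH_0\otimes\Q$ is not supported on a proper closed subset (see \cite{BS} or \cite[Chapter 10]{Vo}). Hence $CH^d(V)\otimes\Q\neq0$, and there is a closed point $v\in V$ whose class has infinite order.

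Let $a_1,\ldots,a_d\in\C[V]$ be functions vanishing at $v$ which form a system of local coordinates there. The image of the ideal of $v$ in $\C[V]/(a_1,\ldots,a_d)$ equals its own square, so it is generated by an idempotent. As in \cite{MK}, we conclude that the ideal of $v$ has the form $(a_0,a_1,\ldots,a_d)$, with a relation
$$a_0(a_0-1)+a_1c_1+\ldots+a_dc_d=0,\qquad c_i\in\C[V].$$

Let $S$ be the ring given by Theorem \ref{ring} for the single variety $V$. It has stable rank one, it is a localization of $\C[V]\otimes_\C K$, and $CH^d(S)\simeq CH^d(V)$. Since $[v]\neq0$, the ideal $\mathfrak m=(a_0,\ldots,a_d)S$ is proper. It is thus a maximal ideal of height $d$, whose class $[\mathfrak m]$ has infinite order in $CH^d(S)$. In particular $\dim S=d$ and $\asr(S)\leq d+1$.

The vector
$$w=(a_0,a_1,\ldots,a_d,\ a_0-1,c_1,\ldots,c_d)$$
is isotropic and unimodular, and $w^{-1}(\Lambda)=\spec{S/\mathfrak m}$. Hence $\beta(w)=[\mathfrak m]$. By Corollary \ref{nounit} and (\ref{split}), the space $Q=Q(w)$ has the required properties.

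Suppose now that $\asr(S)\leq d$. Then there are elements $f_i=a_i+t_ia_0$, $1\leq i\leq d$, such that $\mathfrak m$ is the only maximal ideal containing $J=(f_1,\ldots,f_d)$. We claim that there are a prime $\mathfrak p\subset\mathfrak m$ of height $d-1$ and an element $f\in\mathfrak m-\mathfrak p$ such that $\mathfrak m$ is the only prime containing $\mathfrak p$ and $f$.

If $\mathfrak m$ is the only prime containing $J$, then $f_1,\ldots,f_d$ is a system of parameters of $S_{\mathfrak m}$. We take $f=f_d$, and for $\mathfrak p$ a prime contained in $\mathfrak m$ which is minimal over $(f_1,\ldots,f_{d-1})$. Otherwise, some prime $\mathfrak p\subset\mathfrak m$ of height $d-1$ contains $J$. Every prime containing $\mathfrak p$ is then contained in $\mathfrak m$, and any $f\in\mathfrak m-\mathfrak p$ will do. This proves the claim.

The divisor of $f$ on $\spec{S/\mathfrak p}$ is a positive multiple of $[\mathfrak m]$. Thus $[\mathfrak m]$ is torsion in $CH^d(S)$, a contradiction.
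\end{proof}

\begin{cor}
Let $s\geq1$ be an integer and let $s\leq a\leq\infty$. There is a regular noetherian ring with stable rank $s$ and absolute stable rank $a$.
\end{cor}

\begin{proof}
For $s=1$, take a field if $a=1$, the ring of Theorem \ref{sharp} with $d=a-1$ if $1<a<\infty$, and the ring of Theorem \ref{orthogonal} if $a=\infty$. In general, take the product of this ring with $\mathbb R[z_1,\ldots,z_{s-1}]$. The latter has stable rank $s$ (\cite{Va2}) and dimension $s-1$, hence absolute stable rank $s$. Each rank of a product is the maximum of the ranks of the factors.
\end{proof}

Theorem \ref{orthogonal} covers the orthogonal groups in every even rank. For the spin groups, $d_2$ does not increase when $n$ is a power of $2$, and Proposition \ref{necessary} gives no information on the corresponding stabilization map. We do not know the answer in these remaining cases.

\begin{quest}
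Let $n\geq4$ be a power of $2$. Are the maps $K_1(B_{n-1},S)\to K_1(B_n,S)$ and $K_1(D_n,S)\to K_1(D_{n+1},S)$ surjective for every ring $S$ of stable rank one?
\end{quest}


\end{document}
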